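\documentclass[11pt]{article}

\usepackage{mathpazo}
\usepackage{braket}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\prep}{\operatorname{prep}}
\newcommand{\Exp}{\operatorname{\mathbb{E}}}
\newcommand{\low}[1]{#1^{\downarrow}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

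\begin{document}

\title{\bf\LARGE Universal coherent state exchange among three parties\\
requires exponentially many qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung, Toner, and Watrous showed that shared entanglement lets any number of
parties coherently exchange one pure state for another without communicating.
They asked whether a single shared state can serve all targets efficiently when
there are three or more parties. For two parties with $d$-dimensional systems,
$O(\log d)$ qubits suffice at constant error. We prove that adding a third
party, even one whose part of the target is a single qubit, raises the cost to
$\Omega(d^2\log(1/\varepsilon))$ qubits for every error $\varepsilon$ below an
absolute constant. For $m$ parties with one qubit each, the cost is
$\Omega(2^m)$ qubits. These bounds are exponentially larger than those
previously known, and hold even if the shared state may be consumed. As an
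application, we give three-player state exchange games with $O(\log d)$ qubits
of quantum communication in which finite entanglement is never optimal, and in
which $\Omega(d^2)$ shared qubits are needed just to come within a fixed
constant of the optimal value.
\end{abstract}

\section{Introduction}

Pure entanglement between two parties is a remarkably flexible resource. The
clearest illustration is the \emph{embezzlement} procedure of van Dam and
Hayden \cite{vDH03}. From one fixed state on $O(\log(d)/\varepsilon)$ qubits,
two parties can extract any state of two $d$-dimensional systems, with no
communication, and leave the fixed state intact up to an error $\varepsilon$.
They need not know the target when the entanglement is distributed, and at
constant error the resource has only a constant factor more qubits than the
target.

Much less is known for three or more parties, where there is no Schmidt
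decomposition. Leung, Toner, and Watrous \cite{LTW13} proved that any number of
parties can perform \emph{coherent state exchange}: they can replace one shared
pure state by another, using local unitary operations and a catalyst that is
barely disturbed. They used this to exhibit a cooperative quantum game that no
finite amount of entanglement plays optimally. The cost of their procedure
depends drastically on when the two states become known.

\begin{itemize}
\item
If the states are fixed in advance, then at constant error the number of qubits
in the catalyst is proportional to the number of qubits being exchanged.

\item
If the catalyst is to be \emph{universal}, meaning that it works for all
states, their construction uses a separate catalyst for each point of a net.
The number of qubits in the catalyst is then doubly exponential in the number
being exchanged.
\end{itemize}

The efficiency of universal catalysts is the first open problem of
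\cite{LTW13}. It was raised again by Leung and Wang \cite{LW14}, and the more
recent treatment of multi-party embezzlement by van Luijk, Stottmeister, and
Wilming \cite{vLSW25} still relies on nets. To our knowledge, the only lower
bounds have been those obtained by splitting the parties into two groups, and
the construction of van Dam and Hayden prevents such bounds from being more
than linear at constant error. The following question has therefore been open:
\emph{Can three or more parties, like two, have a universal catalyst whose
number of qubits is polynomial in that of the target?}

Our main result is that they cannot. A universal catalyst for
$\complex^d\otimes\complex^d\otimes\complex^2$ with sufficiently small error
$\varepsilon$ must have $\Omega(d^2\log(1/\varepsilon))$ qubits. Up to a
constant factor, it needs a qubit for every \emph{amplitude} of the target. The
same is true for $m$ parties holding one qubit each, who need $\Omega(2^m)$
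qubits. The proof does not use the return of the catalyst. It applies to any
shared state, pure or mixed, from which the targets can be prepared by local
operations. The bound is singly exponential, so it does not decide whether the
net construction is optimal.

Our second result carries this bound over to games. We give a three-player
version of the game of \cite{LTW13} in which the referee announces the state to
be exchanged. As in the original, the winning probability can approach~1 but
cannot reach it. In addition, coming within a fixed constant of~1 takes a
number of shared qubits exponential in the length of the quantum messages. For
every two-player game of the same form, a linear number suffices.

Section~\ref{sec:universal} gives the definitions and states the main result,
which is proved in Section~\ref{sec:proof}. The game is the subject of
Section~\ref{sec:game}, and Section~\ref{sec:conclusion} lists what remains
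open. All Hilbert spaces are finite-dimensional and logarithms are to base~2.
We write $\norm{\cdot}$ for the Euclidean and operator norms and
$\norm{\cdot}_2$ for the Frobenius norm. Transposes and complex conjugates
refer to standard bases.

\section{Universal coherent state exchange}\label{sec:universal}

Suppose that $m$ players hold systems with spaces $\cX^1,\ldots,\cX^m$. A unit
vector $\ket{E}\in\cZ^1\otimes\cdots\otimes\cZ^m$ is an
\emph{$\varepsilon$-universal catalyst} if, for all unit vectors
$\ket{\phi},\ket{\psi}\in\cX^1\otimes\cdots\otimes\cX^m$, there are unitary
operators $U_i$ on $\cX^i\otimes\cZ^i$ with
\begin{equation}\label{eq:universal}
\abs{\bra{\psi,E}U_1\otimes\cdots\otimes U_m\ket{\phi,E}}\geq 1-\varepsilon.
\end{equation}
The phase of this inner product can be absorbed into $U_1$, after which the
exchange can be performed in superposition. The number of qubits in a system
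means the logarithm of its dimension.

Let $M$ be the dimension of $\cX^1\otimes\cdots\otimes\cX^m$. For one fixed
pair of states, the procedure of \cite{LTW13} achieves \eqref{eq:universal}
with $O(\log(M)/\sqrt{\varepsilon})$ qubits. Taking a tensor product of such
catalysts over a net, as is done there, gives an $\varepsilon$-universal
catalyst with $(1/\varepsilon)^{O(M)}$ qubits for $\varepsilon\leq1/2$.

Our lower bound concerns an easier task. For a density operator $\rho$ on
$\cZ^1\otimes\cdots\otimes\cZ^m$, define
\[
\prep(\rho,\psi)=\max_{\Psi_1,\ldots,\Psi_m}
\bra{\psi}(\Psi_1\otimes\cdots\otimes\Psi_m)(\rho)\ket{\psi},
\]
where $\Psi_i$ ranges over quantum channels from $\cZ^i$ to $\cX^i$. Here every
player knows the target, and nothing has to be returned. If $\rho$ is an
$\varepsilon$-universal catalyst, then taking $\ket{\phi}$ to be a product
state shows that $\prep(\rho,\psi)\geq 1-2\varepsilon$ for every $\ket{\psi}$.

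\begin{theorem}\label{thm:main}
There are absolute constants $c,\varepsilon_0>0$ and $d_0$ such that the
following holds. For all $d\geq d_0$ and $0<\varepsilon\leq\varepsilon_0$,
there is a finite set $\cF_{d,\varepsilon}$ of unit vectors in
$\complex^d\otimes\complex^d\otimes\complex^2$ such that every state $\rho$ on
$\cZ_A\otimes\cZ_B\otimes\cZ_C$ with
\[
\frac{1}{\abs{\cF_{d,\varepsilon}}}
\sum_{\psi\in\cF_{d,\varepsilon}}\prep(\rho,\psi)\geq 1-\varepsilon
\]
satisfies $\log\dim\cZ_A\geq c\,d^2\log(1/\varepsilon)$.
\end{theorem}

We call the three players Alice, Bob, and Charlie. The theorem bounds Alice's
share alone, however large the other two shares are. Free shared randomness
does not help, because it can be fixed to its best value in the average.

The target spaces may be enlarged without affecting the theorem. Indeed, each
player can finish by measuring whether the output lies in the original
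subspace, and replacing it by a fixed state if it does not. This cannot lower
the overlap with the target. Moreover, $m$ players can be divided into two
groups of size $\lfloor(m-1)/2\rfloor$ and a nonempty third group, and
operations local to the players are local to the groups. This gives a bound for
any number of parties.

\begin{corollary}\label{cor:many}
Let $m\geq3$ and $q\geq2$, and suppose that
$d=q^{\lfloor(m-1)/2\rfloor}\geq d_0$ and $0<\varepsilon\leq\varepsilon_0/2$.
Every $\varepsilon$-universal catalyst for $(\complex^q)^{\otimes m}$ has at
least $c\,d^2\log(1/(2\varepsilon))$ qubits. For $q=2$ this is
$\Omega(2^m\log(1/\varepsilon))$.
\end{corollary}

Three features of Theorem~\ref{thm:main} are necessary, as two-party
embezzlement shows. First, Charlie's qubit cannot be removed. Second, not even
one qubit of communication can be allowed. Alice and Bob could then embezzle
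the target from $O(\log(d)/\varepsilon)$ qubits, with Alice holding Charlie's
qubit and sending it to him afterward. Third, $\varepsilon_0$ cannot exceed
$1/2$. The larger Schmidt term of the target across the cut $AB|C$ has weight
at least $1/2$, and its entanglement involves only Alice and Bob.

\subsection*{Relation to embezzlement and other earlier work}

Universal two-party embezzling families are studied in \cite{LW14,ZTG23}. In
infinite systems, \cite{vLSW25} obtains multi-party embezzling states as limits
of the net construction. Liu \cite{Liu25} shows that a catalyst for
\emph{exact} embezzlement contains infinitely many copies of its targets, and
exact two-party protocols have been shown to be rigid \cite{Har26,PS26}. These
results do not bound the size of a finite multi-party catalyst at constant
error. Closer in spirit is the exponential lower bound of Kubicki, Palazuelos,
and P\'erez-Garc\'ia \cite{KPP19} for programmable quantum processors. In that
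problem the operation is fixed and the state depends on the target, which is
the reverse of our situation.

The proof draws on several known ideas. That the spectrum of a source must
contain the spectrum of its target is a principle from secure non-interactive
reductions between classical correlations \cite{ANP+22}. The subspaces we use
to obtain a quantum counterpart are versions of the graph of the Tomita
operator, and describing modular theory by projections goes back to Rieffel and
van Daele \cite{RvD77}. Pisier \cite{Pis14} showed that quantum expansion turns
Frobenius distance into spectral separation, and so obtained $2^{\Omega(n^2)}$
separated tuples of $n\times n$ unitary matrices. Lemma~\ref{lem:separation}
adapts his idea to tuples that come from three-party states. Finally,
Lemma~\ref{lem:counting} is an instance of the trace method, in the tradition
of \cite{HT99,Has07}, and its choice of walk length resembles that of Arora,
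Barak, and Steurer \cite{ABS15}.

\section{Small shared states are not universal}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. By a \emph{reflection} we mean an
operator that is both unitary and Hermitian.

The plan is to associate three reflections with the shared state, without
reference to any target. Each target has three reflections of its own. If the
target can be prepared, then its reflections appear approximately inside those
of the shared state. We construct $(1/\varepsilon)^{\Omega(d^2)}$ targets whose
triples are far from one another, and show that a space accommodating many of
them must have very large dimension.

\subsection*{Description of the targets}

By the remark before Corollary~\ref{cor:many} we may assume that $d=6n$. Put
$k=3n$.

Hastings \cite{Has07} proved that, for independent Haar-random $n\times n$
unitary matrices $u_1,u_2,u_3$, the norm of the map
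$z\mapsto\frac16\sum_j(u_jzu_j^*+u_j^*zu_j)$ on traceless matrices, with the
Frobenius norm, converges in probability to $\sqrt5/3<3/4$. We take $n$ large
and fix $u_1,u_2,u_3$ for which this norm is at most $3/4$. Expanding the
squares then gives
\begin{equation}\label{eq:expander}
\sum_{j=1}^3\norm{u_jz-zu_j}_2^2\geq
\frac32\norm{z-\frac{\tr z}{n}I}_2^2
\end{equation}
for every $n\times n$ matrix $z$.

For each $n\times n$ matrix $w$ with $\norm{w}\leq1$, define $k\times k$
matrices
\[
N=\begin{pmatrix}I&I&I\\ I&u_1&u_2\\ I&u_3&w\end{pmatrix},
\qquad
\Lambda=\begin{pmatrix}I&0&0\\0&2I&0\\0&0&3I\end{pmatrix},
\]
and $d\times d$ matrices
\[
M_0=\begin{pmatrix}I&0\\0&N\end{pmatrix},
\qquad
M_1=\begin{pmatrix}0&0\\0&\Lambda\end{pmatrix}.
\]
Write $\vect(S)=\sum_{x,y}S_{xy}\ket{x}\ket{y}$, so that
$(X\otimes Y)\vect(S)=\vect(XSY^T)$. The target indexed by $w$ is the unit
vector
\[
\ket{\psi_w}=\frac{1}{\sqrt\nu}
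\bigl(\vect(M_0)\ket{0}+\vect(M_1)\ket{1}\bigr)
\]
in $\cT=\complex^d\otimes\complex^d\otimes\complex^2$, where
$\nu=25n+\norm{w}_2^2\leq9k$.

We use semicolons to denote vertical stacking of blocks. Consider the
$4k\times k$ matrices
\[
a=(I;\,0;\,N^*;\,\Lambda),\qquad b=(N;\,\Lambda;\,I;\,0).
\]
Since $\norm{N}\leq3$, both $a^*a$ and $b^*b$ lie between $I$ and $19I$. The
reflections of the target are the following operators on $\complex^{4k}$:
\[
r_1^w=2a(a^*a)^{-1}a^*-I,\qquad
r_2^w=2b(b^*b)^{-1}b^*-I,\qquad
r_3^w=\diag(I,I,-I,-I).
\]
Note that the $+1$ eigenspace of $r_1^w$ has dimension $k$.

\subsection*{The reflections of a shared state}

For a vector $\xi$ and an operator $X$ on the same space, define the pairs
\[
\Gamma_\pm(X,\xi)=\bigl(X\xi,\;\pm X^T\overline{\xi}\,\bigr).
\]
They depend linearly on $X$, and
\begin{equation}\label{eq:orthogonal}
\bigl\langle\Gamma_+(X,\xi),\Gamma_-(Z,\xi)\bigr\rangle
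=\bra{\xi}(X^*Z-ZX^*)\ket{\xi}.
\end{equation}
In particular, this inner product is zero when $X$ and $Z$ act on the systems
of disjoint sets of players.

Given a unit vector $\ket{E}$ in $\cH=\cH_A\otimes\cH_B\otimes\cH_C$, define
subspaces of $\cH\oplus\cH$ by
\begin{align*}
\cG_A&=\{\Gamma_+(X,E):X\text{ acts on }\cH_A\text{ alone}\},\\
\cG_B&=\{\Gamma_+(X,E):X\text{ acts on }\cH_B\text{ alone}\}.
\end{align*}
Let $R_1$ and $R_2$ be the reflections whose $+1$ eigenspaces are $\cG_A$ and
$\cG_B$, and let $R_3=I\oplus(-I)$. These operators depend only on $\ket{E}$,
and
\begin{equation}\label{eq:rank}
\dim\cG_A\leq(\dim\cH_A)^2.
\end{equation}

This construction also suggests why two parties differ from three. For a
two-party state with invertible marginals, \eqref{eq:orthogonal} and a
dimension count give $R_2=-R_3R_1R_3$. Only two independent reflections remain,
and two reflections always split a space into invariant subspaces of dimension
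at most two. Three reflections obey no such restriction.

\begin{lemma}\label{lem:containment}
Let $U=U_A\otimes U_B\otimes U_C$ be a product of unitary operators from
$\cH_A$, $\cH_B$, and $\cH_C$ onto $\complex^d\otimes\cH_A'$,
$\complex^d\otimes\cH_B'$, and $\complex^2\otimes\cH_C'$. Suppose that
$\norm{U\ket{E}-\ket{\psi_w}\ket{E'}}\leq\theta$ for some unit vector
$\ket{E'}\in\cH_A'\otimes\cH_B'\otimes\cH_C'$. Then there is an isometry
$V:\complex^{4k}\rightarrow\cH\oplus\cH$ with
\[
\sum_{j=1}^3\norm{R_jV-Vr_j^w}_2^2\leq(48\theta)^2\cdot4k.
\]
\end{lemma}

\begin{proof}
We first compute the relevant pairs for the target. For a $k\times k$ matrix
$h$, let
$\low{h}=\bigl(\begin{smallmatrix}0&0\\h&0\end{smallmatrix}\bigr)$. For a
$4k\times k$ matrix $g=(g_1;g_2;g_3;g_4)$, define
\[
\iota(g)=\Bigl(
\vect(\low{g_1})\ket0+\vect(\low{g_2})\ket1,\;\;
\vect\bigl((\low{g_3})^T\bigr)\ket0+\vect\bigl((\low{g_4})^T\bigr)\ket1
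\Bigr).
\]
This is a linear isometry into $\cT\oplus\cT$ with respect to the Frobenius
norm. Given $k\times k$ matrices $h_{st}$ for $s,t\in\{0,1\}$, consider the
operators
\[
Z_{AC}=\sum_{s,t}\low{h_{st}}\otimes I\otimes\ket{s}\!\bra{t},
\qquad
Z_{BC}=\sum_{s,t}I\otimes(\low{h_{st}})^T\otimes\ket{s}\!\bra{t}.
\]
Block multiplication gives $\low{h}M_0=\low{h}M_0^*=\low{h}$ and
$\low{h}M_1=0$, as well as $M_0\low{h}=\low{(Nh)}$,
$M_0^*\low{h}=\low{(N^*h)}$, and $M_1\low{h}=\low{(\Lambda h)}$. Therefore
\begin{align}
\sqrt\nu\,\Gamma_\pm(Z_{AC},\psi_w)&=\iota\bigl(
h_{00};\;h_{10};\;\pm(N^*h_{00}+\Lambda h_{10});\;
\pm(N^*h_{01}+\Lambda h_{11})\bigr),\label{eq:AC}\\
\sqrt\nu\,\Gamma_\pm(Z_{BC},\psi_w)&=\iota\bigl(
Nh_{00}+\Lambda h_{01};\;Nh_{10}+\Lambda h_{11};\;
\pm h_{00};\;\pm h_{01}\bigr).\label{eq:BC}
\end{align}

We claim that for every $g$ and each $j\in\{1,2\}$ there are operators $X$ and
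$Z$ on $\cT$, with $\norm{X}\leq\norm{g}$ and $\norm{Z}\leq3\norm{g}$, such
that
\begin{equation}\label{eq:split}
\begin{aligned}
\iota(g)&=\sqrt\nu\,\bigl(\Gamma_+(X,\psi_w)+\Gamma_-(Z,\psi_w)\bigr),\\
\iota(r_j^wg)&=\sqrt\nu\,\bigl(\Gamma_+(X,\psi_w)-\Gamma_-(Z,\psi_w)\bigr).
\end{aligned}
\end{equation}
Here $X$ acts only on Alice's system if $j=1$ and only on Bob's if $j=2$, and
$Z$ acts only on the other two systems.

For $j=1$, write $g=ah+g'$ with $a^*g'=0$. Then $r_1^wg=ah-g'$, and both
$\norm{h}$ and $\norm{g'}$ are at most $\norm{g}$. Let $X$ be $Z_{AC}$ with
$h_{00}=h_{11}=h$ and $h_{01}=h_{10}=0$. It acts only on Alice's system, and
\eqref{eq:AC} with the upper sign equals $\iota(ah)$. Let $Z$ be $Z_{BC}$ with
\[
h_{00}=-g_3',\qquad h_{01}=-g_4',\qquad h_{10}=0,\qquad
h_{11}=\Lambda^{-1}g_2'.
\]
The condition $a^*g'=0$ reads $g_1'=-Ng_3'-\Lambda g_4'$, so \eqref{eq:BC} with
the lower sign equals $\iota(g')$.

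For $j=2$, write $g=bh+g'$ with $b^*g'=0$, which reads
$g_3'=-N^*g_1'-\Lambda g_2'$. Let $X$ be $Z_{BC}$ with $h_{00}=h_{11}=h$ and
$h_{01}=h_{10}=0$, and let $Z$ be $Z_{AC}$ with
\[
h_{00}=g_1',\qquad h_{10}=g_2',\qquad h_{01}=0,\qquad
h_{11}=-\Lambda^{-1}g_4'.
\]
The same two formulas give $\iota(bh)$ and $\iota(g')$. In both cases $Z$ is a
sum of three terms of norm at most $\norm{g}$, and the claim follows.

We now pass to the shared state. Define an isometry
$J:\cT\oplus\cT\rightarrow\cH\oplus\cH$ by
\[
J(\xi,\zeta)=\bigl(U^*(\xi\otimes E'),\;U^T(\zeta\otimes\overline{E'})\bigr).
\]
For an operator $X$ on $\cT$, put $\widehat X=U^*(X\otimes I)U$. As $U$ is a
product of local unitary operators, $\widehat X$ involves the same players as
$X$. We have $\widehat X^T=U^T(X^T\otimes I)\overline U$, so the hypothesis and
its complex conjugate give
\[
\bigl\lVert J\Gamma_\pm(X,\psi_w)-\Gamma_\pm(\widehat X,E)\bigr\rVert
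\leq\sqrt2\,\theta\norm{X}.
\]
By \eqref{eq:split}, the vectors $J\iota(g)$ and $J\iota(r_j^wg)$ are therefore
within distance $4\sqrt{2\nu}\,\theta\norm{g}$ of
\[
\sqrt\nu\,\bigl(\Gamma_+(\widehat X,E)+\Gamma_-(\widehat Z,E)\bigr)
\quad\text{and}\quad
\sqrt\nu\,\bigl(\Gamma_+(\widehat X,E)-\Gamma_-(\widehat Z,E)\bigr),
\]
respectively. By \eqref{eq:orthogonal}, $R_j$ maps the first of these exactly
to the second. Hence
\begin{equation}\label{eq:pointwise}
\norm{R_jJ\iota(g)-J\iota(r_j^wg)}\leq8\sqrt{2\nu}\,\theta\norm{g}
\qquad(j=1,2).
\end{equation}
For $j=3$ the left side is zero.

The space of $4k\times k$ matrices has an orthonormal basis whose elements have
operator norm $1/\sqrt k$: place a generalized Pauli matrix, divided by
$\sqrt k$, in one of the four blocks. Summing the square of
\eqref{eq:pointwise} over this basis and using $\nu\leq9k$ yields
\[
\sum_{j=1}^3\sum_g\norm{R_jJ\iota(g)-J\iota(r_j^wg)}^2
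\leq(48\theta)^2\cdot4k^2.
\]
The left side does not depend on the choice of orthonormal basis. In the basis
of matrix units it equals $\sum_{l=1}^k\sum_j\lVert R_jV_l-V_lr_j^w\rVert_2^2$,
where $V_l$ is the isometry $\ket{x}\mapsto J\iota(\ket{x}\!\bra{l})$. At least
one $V_l$ thus satisfies the required bound.
\end{proof}

\subsection*{Distant targets have separated reflections}

Next we show that no nonzero matrix comes close to intertwining the reflections
of two targets whose indices are far apart.

\begin{lemma}\label{lem:separation}
There is an absolute constant $c_1\in(0,1]$ with the following property. If
$\norm{w},\norm{w'}\leq1$ and $\norm{w-w'}_2\geq\delta\sqrt n$ for some
$\delta\in(0,1]$, then every $4k\times4k$ matrix $Y$ satisfies
\[
\sum_{j=1}^3\bigl\lVert r_j^{w'}Y-Yr_j^w\bigr\rVert_2^2
\geq c_1\delta^2\norm{Y}_2^2.
\]
\end{lemma}

\begin{proof}
Denote the left side by $\eta^2$, and write $S\approx T$ when
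$\norm{S-T}_2=O(\eta)$ with an absolute implied constant. This relation is
preserved by adjoints and by multiplication with matrices of bounded operator
norm, and we will combine only a bounded number of instances of it. Primes
indicate objects defined from $w'$.

Divide $Y$ into $k\times k$ blocks $Y_{st}$. The term $j=3$ shows that
$Y_{st}\approx0$ whenever exactly one of $s$ and $t$ lies in $\{1,2\}$. The
term $j=1$ gives $Y(I+r_1^w)\approx(I+r_1^{w'})Y$. Multiplying on the right by
$a/2$, we obtain $Ya\approx a'\alpha$ for some $k\times k$ matrix $\alpha$. In
the same way, $Yb\approx b'\beta$ for some $\beta$. In blocks these relations
are
\[
\begin{pmatrix}Y_{11}\\Y_{21}\\Y_{33}N^*+Y_{34}\Lambda\\
Y_{43}N^*+Y_{44}\Lambda\end{pmatrix}
\approx
\begin{pmatrix}\alpha\\0\\N'^*\alpha\\\Lambda\alpha\end{pmatrix},
\qquad
\begin{pmatrix}Y_{11}N+Y_{12}\Lambda\\Y_{21}N+Y_{22}\Lambda\\
Y_{33}\\Y_{43}\end{pmatrix}
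\approx
\begin{pmatrix}N'\beta\\\Lambda\beta\\\beta\\0\end{pmatrix}.
\]
They imply
\[
Y_{21}\approx0,\qquad Y_{43}\approx0,\qquad
Y_{44}\Lambda\approx\Lambda Y_{11},\qquad
Y_{22}\Lambda\approx\Lambda Y_{33}.
\]
Replacing $Y$ by $Y^*$ and interchanging $w$ and $w'$ leaves $\eta$ unchanged,
so we also have
\[
Y_{12}\approx0,\qquad Y_{34}\approx0,\qquad
\Lambda Y_{44}\approx Y_{11}\Lambda,\qquad
\Lambda Y_{22}\approx Y_{33}\Lambda.
\]
Thus all off-diagonal blocks of $Y$ are negligible, and
\begin{equation}\label{eq:N}
Y_{11}N\approx N'Y_{33}.
\end{equation}

Furthermore,
$\Lambda^2Y_{11}\approx\Lambda Y_{44}\Lambda\approx Y_{11}\Lambda^2$, and
likewise $\Lambda^2Y_{33}\approx Y_{33}\Lambda^2$. Taking the commutator with
$\Lambda^2$ multiplies the $n\times n$ block in position $(x,y)$ by $x^2-y^2$.
It follows that
\[
Y_{11}\approx\diag(\alpha_1,\alpha_2,\alpha_3),\qquad
Y_{33}\approx\diag(\beta_1,\beta_2,\beta_3)
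\]
for some $n\times n$ matrices $\alpha_x$ and $\beta_y$. The first block row and
column of \eqref{eq:N} give $\alpha_1\approx\beta_y$ and
$\alpha_x\approx\beta_1$ for all $x$ and $y$. All six matrices may therefore be
replaced by $z=\alpha_1$, and the other four blocks of \eqref{eq:N} become
\[
zu_j\approx u_jz\quad(j=1,2,3),\qquad zw\approx w'z.
\]

By \eqref{eq:expander}, $z\approx\mu I$ for a scalar $\mu$. The last relation
then gives $\abs{\mu}\norm{w-w'}_2=O(\eta)$, so that
$\abs{\mu}\sqrt n=O(\eta/\delta)$. Finally, $Y_{11}\approx Y_{33}\approx\mu I$,
and conjugating by $\Lambda$ gives $Y_{44}\approx Y_{22}\approx\mu I$. Hence
$Y\approx\mu I$, and
$\norm{Y}_2\leq\abs{\mu}\sqrt{12n}+O(\eta)=O(\eta/\delta)$.
\end{proof}

\subsection*{Many separated triples require a large space}

If the isometries of Lemma~\ref{lem:containment} intertwined exactly, their
ranges would be orthogonal for separated targets, and we could count
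dimensions. With errors the ranges are only nearly orthogonal. That alone is
too weak, since $K$ nearly orthogonal vectors fit in dimension $O(\log K)$. The
next lemma recovers a bound polynomial in $K$ by using long products of the
reflections.

\begin{lemma}\label{lem:counting}
Let $\gamma\in(0,1]$, let $R_1,R_2,R_3$ be reflections on a space $\cK$, and
put $P=(I+R_1)/2$. For $i=1,\ldots,K$, let $r^i=(r_1^i,r_2^i,r_3^i)$ be a
triple of reflections on $\complex^L$ such that the $+1$ eigenspace of $r_1^i$
has dimension $L/4$. Assume the following.
\begin{enumerate}
\item
For all $i\neq i'$ and all $Y$, we have
$\sum_j\lVert r_j^{i'}Y-Yr_j^i\rVert_2^2\geq\gamma\norm{Y}_2^2$.
\item
For each $i$ there is an isometry $V_i:\complex^L\rightarrow\cK$ with
$\sum_j\lVert R_jV_i-V_ir_j^i\rVert_2^2\leq\gamma L/400$.
\end{enumerate}
Then $\rank P\geq K^{1/4}/(12L)$.
\end{lemma}

\begin{proof}
For two triples of reflections $S$ and $T$, possibly on different spaces,
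define a map on matrices of the appropriate shape by
\[
\Phi_{S,T}(Y)=\frac12Y+\frac16\sum_{j=1}^3S_jYT_j.
\]
Each map $Y\mapsto S_jYT_j$ is a reflection for the Frobenius inner product.
Consequently $0\leq\Phi_{S,T}\leq I$, and
\begin{equation}\label{eq:dirichlet}
\bigl\langle Y,(I-\Phi_{S,T})Y\bigr\rangle
=\frac1{12}\sum_{j=1}^3\norm{S_jY-YT_j}_2^2.
\end{equation}

Put $\lambda=1-\gamma/12$, and let $t$ be the least nonnegative integer with
$\lambda^t\leq1/K$. Then $\lambda^t\geq\lambda/K$. Let $x=(x_1,\ldots,x_t)$
have independent entries, each equal to $0$ with probability $1/2$ and to each
of $1,2,3$ with probability $1/6$. For a triple $S$, set $S_0=I$ and
$S(x)=S_{x_t}\cdots S_{x_1}$, so that
$\Phi_{S,T}^t(Y)=\Exp\bigl[S(x)YT(x)^*\bigr]$. Define
\[
\chi_i(x)=\tr r^i(x),\qquad f(x)=\tr\bigl(PR(x)\bigr),
\]
and note that $\abs{f(x)}\leq\rank P$. The map $Y\mapsto AYB$ has trace
$\tr(A)\tr(B)$. Writing $\Pi$ for the projection $Y\mapsto PY$, we thus have
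\begin{equation}\label{eq:traces}
\Exp\bigl[\chi_{i'}\overline{\chi_i}\bigr]=\tr\Phi_{r^{i'},r^i}^t,
\qquad
\Exp\bigl[f\overline{\chi_i}\bigr]=\tr\bigl(\Pi\,\Phi_{R,r^i}^t\bigr).
\end{equation}

The first trace is at most $L^2$ when $i=i'$. When $i\neq i'$, the first
assumption and \eqref{eq:dirichlet} bound it by $L^2\lambda^t\leq L^2/K$. Hence
\begin{equation}\label{eq:second-moment}
\Exp\Bigl\lvert\sum_{i=1}^K\chi_i\Bigr\rvert^2\leq2KL^2.
\end{equation}

To bound the second trace from below, fix $i$, abbreviate $\Phi=\Phi_{R,r^i}$,
and consider $v=V_i/\sqrt L$, which has $\norm{v}_2=1$. Let $Q$ be the spectral
projection of $\Phi$ for the interval $[\lambda^{1/4},1]$. Since
$1-\lambda^{1/4}\geq\gamma/48$, the second assumption and \eqref{eq:dirichlet}
give
\[
\norm{(I-Q)v}_2^2\leq\frac{48}{\gamma}\bigl\langle v,(I-\Phi)v\bigr\rangle
\leq\frac1{100}.
\]
For the projection $p=(I+r_1^i)/2$, which has rank $L/4$, we also have
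\[
\norm{\Pi v}_2\geq\frac{\norm{V_ip}_2-\norm{PV_i-V_ip}_2}{\sqrt L}
\geq\frac12-\frac1{40}.
\]
Therefore $\norm{\Pi Qv}_2\geq3/8$. Now $\Phi^t\geq\lambda^{t/4}Q$, and
$\tr(\Pi Q)=\tr(Q\Pi Q)\geq\norm{\Pi Qv}_2^2$. As $\lambda\geq11/12$, it
follows that
\[
\Exp\bigl[f\overline{\chi_i}\bigr]
\geq\frac9{64}\Bigl(\frac{\lambda}{K}\Bigr)^{1/4}
\geq\frac{1}{8K^{1/4}}.
\]
Summing over $i$, and applying the Cauchy--Schwarz inequality with
\eqref{eq:second-moment}, we find that
\[
\frac{K^{3/4}}{8}\leq\Exp\Bigl[f\sum_{i=1}^K\overline{\chi_i}\Bigr]
\leq(\rank P)\,L\sqrt{2K}.
\]
This proves the lemma, because $8\sqrt2<12$.
\end{proof}

\subsection*{Completing the proof}

We can now prove Theorem~\ref{thm:main}. Set $\delta=\kappa\sqrt\varepsilon$
with $\kappa=1920/\sqrt{c_1}$, and put $\gamma=c_1\delta^2$, so that
$\gamma/400=96^2\varepsilon$. We take $\varepsilon_0=(7\kappa)^{-4}$, which
ensures that $7\delta\leq\varepsilon^{1/4}\leq1$.

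Let $\cW$ be a maximal set of real $n\times n$ matrices with operator norm at
most~1 and pairwise Frobenius distances at least $\delta\sqrt n$. It is finite
by compactness. Define
\[
\cF_{d,\varepsilon}=\{\ket{\psi_w}:w\in\cW\}.
\]
To estimate its size, let $G$ have independent real Gaussian entries of mean
zero and variance $1/(16n)$. An $n\times n$ matrix of standard Gaussians has
expected operator norm at most $2\sqrt n$ \cite{DS01}, so Markov's inequality
gives $\norm{G}\leq1$ with probability at least $1/2$. The density of $G$ is at
most $(16n/(2\pi))^{n^2/2}$, and a Frobenius ball of radius $\delta\sqrt n$ has
volume at most $(2\pi e\delta^2/n)^{n^2/2}$. Such a ball therefore has
probability at most $(7\delta)^{n^2}$. By maximality, the balls centered at
points of $\cW$ cover all real matrices of norm at most~1, and so
\[
\abs{\cW}\geq\tfrac12(7\delta)^{-n^2}\geq\tfrac12\,\varepsilon^{-n^2/4}.
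\]

Suppose that $\rho$ satisfies the hypothesis of the theorem, and let
$D=\dim\cZ_A$. By Markov's inequality, $\prep(\rho,\psi_w)\geq1-2\varepsilon$
for at least half of the elements $w\in\cW$. Call these elements \emph{good}.
Their number $K$ is at least $\frac14\varepsilon^{-n^2/4}$.

Purify $\rho$ and give the purifying system to Charlie. Any channel from
$\cZ_A$ to $\complex^d$ has a Stinespring isometry into
$\complex^d\otimes\complex^{Dd}$. It can therefore be implemented by a unitary
operator on $\cH_A=\cZ_A\otimes\complex^{d^2}$, with the second factor
initialized to $\ket{0}$. Give Bob and Charlie ancillas in the same manner, and
let $\ket{E}$ be the resulting pure state. Neither $\ket{E}$ nor its
reflections $R_1,R_2,R_3$ depend on $w$.

For each good $w$ there is now a product $U$ of local unitary operators with
\[
\norm{(\bra{\psi_w}\otimes I)U\ket{E}}^2\geq1-2\varepsilon.
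\]
Let $\ket{E'}$ be the normalization of the vector inside this norm. Then
\[
\norm{U\ket{E}-\ket{\psi_w}\ket{E'}}^2
\leq2-2\sqrt{1-2\varepsilon}\leq4\varepsilon.
\]
We apply Lemma~\ref{lem:counting} to the triples $r^w$ for good $w$, with
$L=4k=12n$. Its first assumption holds by Lemma~\ref{lem:separation}. Its
second holds by Lemma~\ref{lem:containment} with $\theta=2\sqrt\varepsilon$,
since $(48\theta)^2=\gamma/400$. Together with \eqref{eq:rank}, this gives
\[
(Dd^2)^2\geq\dim\cG_A\geq\frac{K^{1/4}}{144n}.
\]
Taking logarithms,
\[
\log D\geq\frac{n^2}{32}\log\frac1\varepsilon-O(\log d),
\]
where the implied constant is absolute. Since $\log(1/\varepsilon)\geq1$, the
right side is at least $(n^2/64)\log(1/\varepsilon)$ once $d$ exceeds an
absolute constant. This completes the proof. \qed

\section{A three-player state exchange game}\label{sec:game}

We now turn Theorem~\ref{thm:main} into an entanglement lower bound for a
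one-round cooperative quantum game. The form of the game, and the passage
between strategies and catalysts, follow \cite{LTW13}. The changes are that
there is a third player and that the state is chosen after the players have
been separated.

\subsection*{The referee}

Fix $d\geq d_0$ and let $\cF=\cF_{d,\varepsilon_0}$. Add a new basis vector
$\ket{\bot}$ to each of the three target spaces, and write
$\ket{\phi}=\ket{\bot\bot\bot}$.

\begin{enumerate}
\item
The referee chooses $\ket{\psi}\in\cF$ uniformly and announces the choice to
all three players.

\item
The referee prepares $(\ket{0}\ket{\phi}+\ket{1}\ket{\psi})/\sqrt2$, keeps the
first qubit, and sends the other three registers to their respective players.

\item
Each player returns one qubit. The players win if the referee's four qubits
pass the projective test onto $(\ket{0000}+\ket{1111})/\sqrt2$.
\end{enumerate}

\noindent
The quantum messages consist of $O(\log d)$ qubits in total.

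\begin{theorem}\label{thm:game}
The winning probability in this game has supremum~1, which no
finite-dimensional strategy attains. In every strategy that wins with
probability at least $1-\varepsilon_0/4$, Alice's part of the shared state has
$\Omega(d^2)$ qubits.
\end{theorem}

\subsection*{Winning with probability close to 1}

Let the players share an $\varepsilon$-universal catalyst $\ket{E}$ for the
enlarged spaces. Each player coherently sets an answer qubit to $0$ on
$\ket{\bot}$ and to $1$ on its orthogonal complement. Controlled on these
qubits, they apply the local unitary operators, with product $U$, that exchange
$\ket{\psi}$ for $\ket{\phi}$. With the phase of $U$ chosen suitably, they win
with probability
\[
\frac14\norm{\,\ket{\phi,E}+U\ket{\psi,E}}^2\geq1-\frac\varepsilon2.
\]
Universal catalysts exist for every $\varepsilon>0$, so the supremum is~1.

\subsection*{The entanglement required}

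Consider any strategy. After a purifying system is given to Charlie, its shared
state is a vector $\ket{E}$. Fix $\ket{\psi}$, let $\varepsilon_\psi$ be the
probability of losing when it is announced, and let $A$, $B$, and $C$ be the
players' isometries. Write $A_s=(\bra{s}\otimes I)A$ for the component in which
Alice answers $s$, and define $B_s$ and $C_s$ likewise. Then
\begin{align*}
1-\varepsilon_\psi
&=\frac14\norm{(A_0\otimes B_0\otimes C_0)\ket{\phi,E}
+(A_1\otimes B_1\otimes C_1)\ket{\psi,E}}^2\\
&\leq\frac12+\frac12\abs{\bra{\psi,E}
A_1^*A_0\otimes B_1^*B_0\otimes C_1^*C_0\ket{\phi,E}}.
\end{align*}
Each of the three tensor factors is a contraction, and hence a convex
combination of unitary operators. Some product $U$ of local unitary operators
therefore satisfies
\[
\abs{\bra{\psi,E}U\ket{\phi,E}}\geq1-2\varepsilon_\psi.
\]

It follows that $\varepsilon_\psi>0$, because $\ket{\psi,E}$ has larger Schmidt
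rank than $\ket{\phi,E}$ across the cut $A|BC$. Also, the players can create
$\ket{\phi}$ locally, so $\prep(\ket{E}\!\bra{E},\psi)\geq1-4\varepsilon_\psi$.
If the average of $\varepsilon_\psi$ is at most $\varepsilon_0/4$, then
Theorem~\ref{thm:main} shows that Alice holds at least
$c\,d^2\log(1/\varepsilon_0)$ qubits. This proves Theorem~\ref{thm:game}. \qed

Both changes to the original game are needed for this bound. If the state is
known in advance, $O(\log(d)/\sqrt\varepsilon)$ qubits win with probability
$1-\varepsilon$ by \cite{LTW13}. With two players, $O(\log(d)/\varepsilon)$
qubits do so by \cite{vDH03}, whatever set of states the referee chooses from.

\subsection*{Comparison with other games}

The failure of finite entanglement to be optimal is now known for games with
classical messages \cite{Slo19,JLV20,Col20}, and has recently been established
for the $I_{3322}$ inequality \cite{Pau26,Col26,Dou26}. For general games,
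$\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNV+20} excludes any computable bound on the
entanglement needed for nearly optimal play. Our classical announcement has
length of order $d^2$, and Theorem~\ref{thm:game} does not compete with that
result as a function of total message length. What it shows is an exponential
separation between two and three players within state exchange games, where
there are no private classical questions and each announced instance is cheap
on its own.

\section{Conclusion}\label{sec:conclusion}

Coherent exchange of a known pair of states is inexpensive for any number of
parties, and for two parties it remains so when the catalyst must be universal.
We have shown that universality has an exponential price as soon as a third
party holds one qubit of the target. In particular, the embezzling family of
van Dam and Hayden has no analogue of comparable efficiency for three or more
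parties. The obstruction is present even when the shared state may be
destroyed.

Two questions remain. The first is the exact growth rate. At small constant
error, the number of qubits in the smallest universal catalyst for
$\complex^d\otimes\complex^d\otimes\complex^2$ lies between $\Omega(d^2)$ and
$2^{O(d^2)}$. Our argument finds the targets in nearly orthogonal subspaces,
whereas the net construction gives each its own tensor factor, and we do not
know whether anything like the latter is necessary. The second is the joint
dependence on dimension and error. A universal catalyst needs
$\Omega(d^2\log(1/\varepsilon))$ qubits by Theorem~\ref{thm:main} and
$\Omega(1/\sqrt\varepsilon)$ qubits by \cite{LTW13}. Does it need
$\Omega(d^2/\sqrt\varepsilon)$?

\begin{thebibliography}{vLSW25}

\bibitem[ABS15]{ABS15}
S.~Arora, B.~Barak, and D.~Steurer.
Subexponential algorithms for unique games and related problems.
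\emph{Journal of the ACM}, 62(5), 2015.

\bibitem[ANP$^+$22]{ANP+22}
P.~Agarwal, V.~Narayanan, S.~Pathak, M.~Prabhakaran, V.~Prabhakaran, and
M.~A.~Rehan.
Secure non-interactive reduction and spectral analysis of correlations.
In \emph{EUROCRYPT}, 2022.

\bibitem[Col20]{Col20}
A.~Coladangelo.
A two-player dimension witness based on embezzlement, and an elementary proof
of the non-closure of the set of quantum correlations.
\emph{Quantum}, 4:282, 2020.

\bibitem[Col26]{Col26}
A.~Coladangelo.
The $I_{3322}$ Bell inequality requires infinite dimensions.
arXiv:2609.06038, 2026.

\bibitem[Dou26]{Dou26}
S.~Douglas.
The $I_{3322}$ quantum value is attained spatially but not in finite dimension.
arXiv:2609.05555, 2026.

\bibitem[DS01]{DS01}
K.~Davidson and S.~Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, volume~1. North-Holland,
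2001.

\bibitem[Har26]{Har26}
S.~Harris.
Self-testing of exact entanglement embezzlement.
arXiv:2605.22713, 2026.

\bibitem[Has07]{Has07}
M.~Hastings.
Random unitaries give quantum expanders.
\emph{Physical Review A}, 76:032315, 2007.

\bibitem[HT99]{HT99}
U.~Haagerup and S.~Thorbj{\o}rnsen.
Random matrices and $K$-theory for exact $C^*$-algebras.
\emph{Documenta Mathematica}, 4:341--450, 1999.

\bibitem[JLV20]{JLV20}
Z.~Ji, D.~Leung, and T.~Vidick.
A three-player coherent state embezzlement game.
\emph{Quantum}, 4:349, 2020.

\bibitem[JNV$^+$20]{JNV+20}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen.
$\mathrm{MIP}^*=\mathrm{RE}$.
arXiv:2001.04383, 2020.

\bibitem[KPP19]{KPP19}
A.~Kubicki, C.~Palazuelos, and D.~P\'erez-Garc\'ia.
Resource quantification for the no-programing theorem.
\emph{Physical Review Letters}, 122:080505, 2019.

\bibitem[Liu25]{Liu25}
L.~Liu.
Embezzlement as a ``self-test'' for infinite copies of entangled states.
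arXiv:2509.05036, 2025.

\bibitem[LTW13]{LTW13}
D.~Leung, B.~Toner, and J.~Watrous.
Coherent state exchange in multi-prover quantum interactive proof systems.
\emph{Chicago Journal of Theoretical Computer Science}, 2013.
arXiv:0804.4118.

\bibitem[LW14]{LW14}
D.~Leung and B.~Wang.
Characteristics of universal embezzling families.
\emph{Physical Review A}, 90:042331, 2014.

\bibitem[Pau26]{Pau26}
J.~Pauwels.
The quantum supremum of the $I_{3322}$ Bell inequality is not attained in
finite dimension.
arXiv:2608.29734, 2026.

\bibitem[Pis14]{Pis14}
G.~Pisier.
Quantum expanders and geometry of operator spaces.
\emph{Journal of the European Mathematical Society}, 16:1183--1219, 2014.

\bibitem[PS26]{PS26}
C.~Paddock and S.~Schmidt.
A commuting operator self-test for exact entanglement embezzlement.
arXiv:2609.38083, 2026.

\bibitem[RvD77]{RvD77}
M.~Rieffel and A.~van Daele.
A bounded operator approach to Tomita--Takesaki theory.
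\emph{Pacific Journal of Mathematics}, 69:187--221, 1977.

\bibitem[Slo19]{Slo19}
W.~Slofstra.
The set of quantum correlations is not closed.
\emph{Forum of Mathematics, Pi}, 7:e1, 2019.

\bibitem[vDH03]{vDH03}
W.~van Dam and P.~Hayden.
Universal entanglement transformations without communication.
\emph{Physical Review A}, 67:060302, 2003.

\bibitem[vLSW25]{vLSW25}
L.~van Luijk, A.~Stottmeister, and H.~Wilming.
Multipartite embezzlement of entanglement.
\emph{Quantum}, 2025. arXiv:2409.07646.

\bibitem[ZTG23]{ZTG23}
E.~Zanoni, T.~Theurer, and G.~Gour.
Complete characterization of entanglement embezzlement.
arXiv:2303.17749, 2023.

\end{thebibliography}

\end{document}
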